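# Optimum-width ideal drawings of trees in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal drawing of a rooted ordered tree is a planar, straight-line, strictly upward, order-preserving grid drawing. Biedl showed how to minimize the width when edges may bend or children may be reordered, and asked whether it can be minimized for ideal drawings. We show that it can, in time $O(n^{3.38})$. We also show that the worst-case optimum width of a tree with $\ell$ leaves is exactly $\lfloor\log_2\ell\rfloor+1$. Finally, the problem becomes NP-hard when equal subtrees are shared in the input, whereas the version with bends remains solvable in linear time.

## 1. Introduction

Let $T$ be a rooted ordered tree with $n$ nodes and $\ell$ leaves. An *ideal drawing* [4] places the nodes at integer points and draws the edges as non-crossing straight segments. Every parent lies strictly above its children, and the edges to its children leave it in the given left-to-right order. The *width* is the number of integer columns spanned. Let $w(T)$ be the minimum width of an ideal drawing of $T$.

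### Previous results

The main theorem of Biedl [1] is a linear-time algorithm for optimum width when edges may bend. The same paper solves the straight-line problem for unordered trees. It shows that bends can reduce the width, and it leaves the computation of $w(T)$ as its first open problem.

To my knowledge, the best results on $w(T)$ are those of Biedl's later paper [2]:

- a 2-approximation algorithm;
- an exact algorithm when every node has at most three children;
- the bound $w(T)\le 2\log_2(n+1)-1$, which sharpens Chan's $O(\log n)$ bound [4].

That paper states that it is unknown whether computing $w(T)$ is polynomial or NP-hard. Ophelders and Parsa [8] gave a polynomial algorithm for a related problem on ordered trees, but their drawings are neither upward nor straight-line.

### New results

**Theorem 1.** Whether $w(T)\le W$ can be decided in time $O(2^{2.38W}n)$. The value $w(T)$ can be computed in time $O(n\ell^{2.38})$, and an ideal drawing of width $w(T)$ can be constructed in time $O(n^{3.38})$.

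This removes the bends from the main theorem of [1], for all trees. The running time is polynomial rather than linear. The algorithm also handles a prescribed bound on the number of bends of each edge (Corollary 8).

**Theorem 2.** Every tree satisfies $w(T)\le\lfloor\log_2\ell\rfloor+1$. This is tight for every $\ell$.

A *compressed tree* is a rooted acyclic digraph with ordered out-arcs, where parallel arcs are allowed. It represents its unfolding. Its size $m$ is its number of nodes and arcs.

**Theorem 3.** For compressed trees, deciding whether $w(T)\le W$ is NP-hard. It can be done in time $O(2^{2.38W}m)$, but not in time $2^{o(W)}m^{O(1)}$ unless the Exponential Time Hypothesis (ETH) fails.

Biedl's algorithm computes the optimum width with bends from the corresponding widths of the root's subtrees, so it takes time $O(m)$ on compressed trees. By Theorem 3, no recursion of that kind exists for ideal drawings unless P = NP.

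**Method.** We replace drawings by combinatorial schedules and separate adjacent subtrees by a moving wall. Only the order in which a wall first crosses the columns matters, and there are $2^W$ such orders. By Theorem 2 we only need the case $2^W\le\ell$. This compression of walls is in the spirit of the typical sequences of Bodlaender and Kloks [3].

**Conventions.** The *depth* $d$ of a point is its vertical coordinate, increasing downwards. We write $p(v)$ for the parent of $v$, $e_v$ for the edge from $p(v)$ to $v$, and $T_v$ for the subtree rooted at $v$. For incomparable nodes, "$u$ is left of $v$" refers to the order of the tree. Planarity and continuity give the following property of ideal drawings.

> **(O)** Two downward paths that leave a node through different children are strictly in the order of those children at every lower depth that both reach.

## 2. Drawings are schedules

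A *schedule* assigns an integer column $x(v)$ to each node and *places* the nodes one at a time, parents before children. A node is *pending* if its parent has been placed and it has not. Simultaneously pending nodes are incomparable. The *anchor* of a non-root node is

$$a(v)=x(p(v))+\tfrac12\operatorname{sgn}\big(x(v)-x(p(v))\big).$$

A schedule must satisfy one condition.

> **(S)** When $v$ is placed, every other pending node $u$ has $a(u)<x(v)$ if $u$ is left of $v$, and $a(u)>x(v)$ if $u$ is right of $v$.

**Lemma 4.** A map $x:V(T)\to\{1,\dots,W\}$ gives the columns of an ideal drawing if and only if it gives the columns of a schedule. Given a schedule, one may put its $i$-th node at depth $(W+1)^i$.

The passage from schedules to drawings makes precise the idea of sliding subtrees down, used in [1, 2].

*Proof. From a schedule to a drawing.* Use the stated depths. Suppose $u$ is pending when another node $v$ is placed. At depth $d(v)$, the edge $e_u$ has covered a positive fraction of its length that is less than $1/(W+1)$. Its abscissa there therefore compares with every integer exactly as $a(u)$ does. By (S), the edge passes strictly on the correct side of $v$.

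Edges into comparable nodes share no depth, except at a common endpoint. Now let $u$ be left of $v$, and suppose the depth ranges of $e_u$ and $e_v$ overlap. At the bottom of the common range, one of $u,v$ is placed while the other is pending, so $e_u$ is strictly left of $e_v$. At the top, either the edges share their parent, or the parent of one is placed while the other is pending. In the latter case $e_u$ is again strictly left of $e_v$. By linearity, the edges do not cross and are correctly ordered.

*From a drawing to a schedule.* Say that a segment is *above* another if it has a point vertically above a point of the other. For finitely many pairwise disjoint closed segments this relation is acyclic [6].

For completeness, here is why some segment has nothing above it. Among the segments with nothing above them at their leftmost abscissa, choose $s$ with this abscissa largest. If anything is above $s$, consider the least abscissa where this happens. The topmost segment there must begin there, which contradicts the choice of $s$.

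At each node, list the left-going child edges from left to right, then the right-going ones from right to left, and then the vertical one, if any. Move the top end of the $j$-th edge down by $j\varepsilon$. For small $\varepsilon>0$ the resulting segments $s_v$ are pairwise disjoint. Moreover:

- $s_{p(v)}$ is above $s_v$, if $p(v)$ is not the root;
- if $u\ne v$ and a point of $e_u\setminus\{p(u)\}$ is vertically above a point of $e_v\setminus\{p(v)\}$, then $s_u$ is above $s_v$.

Place the root first, and then the other nodes in a linear order extending "above".

To verify (S), let $u$ be left of $v$ with $a(u)\ge x(v)$; the other case is symmetric. We show that $u$ is not pending when $v$ is placed. Note that $p(u)$, and all points of $e_u$ close to it, have abscissa at least $x(v)$. Let $z$ be the lowest common ancestor of $u$ and $v$.

If $d(v)>d(p(u))$, take such a point $q\neq p(u)$ with $d(q)<d(v)$. By (O), the path from $z$ to $v$ is right of $q$ at depth $d(q)$. It ends at abscissa at most $x(q)$, so it passes vertically below $q$. Hence $u$ is placed before $v$.

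If $d(v)\le d(p(u))$, the path from $z$ to $p(u)$ is left of $v$ at depth $d(v)$. It ends at abscissa at least $x(v)$, so it passes vertically below $v$. Hence $v$ is placed before $p(u)$. ∎

**Lemma 5.** Subdividing an edge does not increase $w(T)$.

*Proof.* If $v'$ subdivides $e_v$, set $x(v')=x(v)$ and place $v'$ immediately before $v$. The anchor of $v'$ is the old anchor of $v$, so (S) still holds. ∎

## 3. Proof of Theorem 2

We show by induction on $n$ that if $\ell<2^W$, then $T$ has a schedule in columns $1,\dots,W$ with the root in column 1. By symmetry it also has one with the root in column $W$. The construction adapts the corner construction of [1]. Counting leaves makes both corners available for every subtree, which is why no bends are needed.

A single node is trivial. Otherwise, place the root in column 1, set $b=W$, and process its children from right to left. We maintain two invariants:

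- the unprocessed subtrees have fewer than $2^b$ leaves in total;
- all pending nodes in processed subtrees have anchors greater than $b$.

Let $c$ be the next child, and suppose it is not the leftmost. At least two leaves remain, so $b\ge2$.

- If $T_c$ has fewer than $2^{b-1}$ leaves, schedule all of it in columns $2,\dots,b$.
- Otherwise, choose a schedule of $T_c$ in columns $1,\dots,b$ with $c$ in column $b$. Place $c$, postpone the rest of this schedule, and decrease $b$ by one.

Both steps preserve the invariants. They satisfy (S) because the unprocessed children have anchors at most $3/2$.

Schedule the subtree of the leftmost child in columns $1,\dots,b$. Then complete the postponed schedules from left to right. When we complete the one whose root is in column $b'$, all pending nodes outside it are children of nodes in columns greater than $b'$. Their anchors exceed $b'$, so (S) holds.

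For tightness, the complete binary tree with $2^h$ leaves needs width $h+1$ in every upward drawing [1]. Attaching further leaves to its root gives an example for every $\ell$ with $2^h\le\ell<2^{h+1}$. ∎

## 4. The algorithm

Fix $W$.

### 4.1 Walks and their types

The *gaps* are the numbers $\frac12,\frac32,\dots,W+\frac12$. A *walk* is a finite sequence of gaps, with steps $\pm1$, that ends at $\frac12$.

To obtain the *type* of a walk, first extend it by going straight to $W+\frac12$. Then write L for each step that reaches a new minimum, and R for each step that reaches a new maximum. The type is a word $\alpha\in\{\mathrm L,\mathrm R\}^W$. It determines the starting gap

$$s(\alpha)=\tfrac12+(\text{number of L's in }\alpha).$$

Prepending a step to a walk changes its type in a way that depends only on the type:

- if the new start is $s(\alpha)+1$, delete the first R and put an L in front;
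- if the new start is $s(\alpha)-1$, delete the first L and put an R in front.

Indeed, the new step writes a letter, and the old walk's first visit to the new starting gap no longer does. We call these the two *prepend operations*.

### 4.2 Runs

Let $F$ be a possibly empty sequence of consecutive siblings, and regard their parent as already placed in column $x$. A *run* for $(F,x)$ assigns columns in $\{1,\dots,W\}$ to all nodes of the subtrees rooted in $F$. It has two *walls* $\lambda$ and $\rho$, each starting at some gap. Initially the members of $F$ are pending.

Each move either places a pending node or moves one wall to an adjacent gap. We require (S) among the nodes of these subtrees, together with the following conditions.

> **(W1)** At all times $\lambda\le\rho$, and $\lambda\le a(u)\le\rho$ for every pending $u$.
>
> **(W2)** When $v$ is placed, $\lambda<x(v)<\rho$.
>
> **(W3)** At the end all nodes are placed and $\lambda=\rho=\frac12$.

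Let $M(F,x)$ be the set of pairs (type of $\lambda$, type of $\rho$) over all runs for $(F,x)$. We view it as a $2^W\times2^W$ Boolean matrix.

Write $\operatorname{ch}(v)$ for the sequence of children of $v$. Then

$$w(T)\le W\iff M(\operatorname{ch}(\text{root}),x)\ne\emptyset\ \text{ for some }x\in\{1,\dots,W\}.\tag{1}$$

This follows from Lemma 4. A run contains a schedule. Conversely, a schedule becomes a run if we keep the walls at the two extreme gaps until all nodes are placed, and then move $\rho$ to $\frac12$.

The next lemma is the main step.

**Lemma 6.** If $F$ is the concatenation of nonempty sequences $F_1$ and $F_2$, then $M(F,x)$ is the Boolean product $M(F_1,x)\,M(F_2,x)$.

*Proof.* Call the nodes in the subtrees of $F_i$ the *$i$-nodes*.

*Splitting a run.* Take a run for $(F,x)$. We insert moves of a third wall $\mu$ so that:

- $\lambda\le\mu\le\rho$ at all times;
- pending 1-nodes have anchors at most $\mu$, and pending 2-nodes have anchors at least $\mu$;
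- 1-nodes are placed left of $\mu$, and 2-nodes are placed right of $\mu$.

For $u\in F_1$ and $u'\in F_2$, we have $a(u)=x-\frac12$ or $a(u')=x+\frac12$. Otherwise $x(u),a(u)\ge x\ge x(u'),a(u')$, and whichever node is placed first violates (S). Thus all members of $F_1$ have anchor $x-\frac12$, or all members of $F_2$ have anchor $x+\frac12$. Start $\mu$ at that gap. By (W1), the requirements hold initially.

Suppose $\lambda=\mu$ and $\lambda$ is about to step right. By (W1), $\rho$ and all pending anchors are at least $\mu+1$, so we may first move $\mu$ right. Treat a left step of $\rho$ symmetrically.

Suppose a 1-node $v$ is about to be placed. If $\mu<x(v)$, first move $\mu$ right to $x(v)+\frac12$. This is allowed because, by (W2) and (S), $\rho$ and the anchors of all pending 2-nodes are at least $x(v)+\frac12$. After the placement, the new anchors are at most $x(v)+\frac12\le\mu$. Treat 2-nodes symmetrically.

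At the end $\mu=\frac12$. We have obtained a run for $F_1$ with walls $(\lambda,\mu)$ and a run for $F_2$ with walls $(\mu,\rho)$.

*Merging two runs.* Take a run for $F_1$ with walls $(\lambda,\mu_1)$ and a run for $F_2$ with walls $(\mu_2,\rho)$, where $\mu_1$ and $\mu_2$ have the same type $\beta$. It suffices to interleave them so that $\mu_1\le\mu_2$ at all times. Then (W1) and (W2) hold for $(\lambda,\rho)$, and the types of these two walls are unchanged. Condition (S) also holds: if a 1-node $v$ is placed while a 2-node $u$ is pending, then $x(v)<\mu_1\le\mu_2\le a(u)$, and the other case is symmetric.

Append to each run a round trip of both its walls to $W+\frac12$ and back. This changes no type, and every letter of $\beta$ is now written during the run itself.

Divide $\beta$ into maximal blocks of equal letters. Cut run $i$ just after each move in which $\mu_i$ writes the last letter of a block. If the final block consists of L's, also cut when $\mu_i$ reaches $W+\frac12$ in the round trip.

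The two runs now have the same number of pieces. Moreover, there are gaps $g_0,g_1,\dots$, depending only on $\beta$, with this property:

> In the $j$-th piece of run $i$, the wall $\mu_i$ goes from $g_{j-1}$ to $g_j$ and stays between these two gaps.

For an R-block this holds because the piece starts at the minimum so far, sets no new minimum, and ends at a new maximum. An L-block is symmetric. Each remaining piece goes from one extreme gap to the other.

Now execute the pieces for $j=1,2,\dots$ as follows.

- If $g_j>g_{j-1}$, execute the piece of run 2 and then that of run 1. During the first, $\mu_1=g_{j-1}\le\mu_2$. During the second, $\mu_1\le g_j=\mu_2$.
- If $g_j<g_{j-1}$, execute the piece of run 1 and then that of run 2. The argument is symmetric. ∎

It remains to treat sequences with at most one member. Define

$$C=\{(\alpha,\beta):s(\alpha)\le s(\beta)\},\qquad C_a=\{(\alpha,\beta):s(\alpha)\le a\le s(\beta)\}.$$

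For sets $A$ and $Z$ of pairs of types, let $\operatorname{cl}(A;Z)$ be the set of pairs reachable from $A\cap Z$ by prepend operations, applied to one word at a time, without leaving $Z$.

**Lemma 7.** We have

$$M(\emptyset,x)=\operatorname{cl}\big(\{(\mathrm R^W,\mathrm R^W)\};\,C\big),$$

$$M((v),x)=\bigcup_{y=1}^{W}\operatorname{cl}\Big(M(\operatorname{ch}(v),y)\cap C_y\,;\ C_{x+\frac12\operatorname{sgn}(y-x)}\Big).$$

*Proof.* A run without nodes is any sequence of wall moves that keeps $\lambda\le\rho$ and ends with both walls at $\frac12$. The walk consisting of the single gap $\frac12$ has type $\mathrm R^W$. Reading the moves backwards gives the first formula.

A run for $((v),x)$ with $x(v)=y$ consists of exactly the following three parts:

1. wall moves that keep $\lambda\le a(v)\le\rho$, where $a(v)=x+\frac12\operatorname{sgn}(y-x)$;
2. the placement of $v$, at a moment when $\lambda<y<\rho$;
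3. a run for $(\operatorname{ch}(v),y)$ starting from the current wall positions.

Reading the first part backwards gives the second formula. ∎

### 4.3 Proof of Theorem 1

**Decision.** Compute $M(\operatorname{ch}(v),x)$ and $M((v),x)$ bottom-up, for all $v$ and $x$, using Lemmas 6 and 7. Then apply (1).

There are $O(nW^2)$ closures. Each is a breadth-first search on at most $4^W$ pairs, with at most four operations per pair, and takes time $O(W4^W)$. There are at most $nW$ matrix products. A Boolean product of two $N\times N$ matrices takes time $O(N^{2.376})$ [5]. The total time is

$$O\big(n(W^3\,4^W+W\,2^{2.376W})\big)=O(2^{2.38W}n).$$

**Optimization.** Test $W=1,\dots,\lfloor\log_2\ell\rfloor$. If all tests fail, Theorem 2 gives the optimum and a schedule attaining it. The total time is $O(n\ell^{2.38})$.

**Construction.** Trace an accepting entry back through the tables. For each product, find a middle type by trying all $2^W$ words. For each closure, take a shortest sequence of prepend operations.

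Such a sequence has length $O(W^3)$. Indeed, at most $2W$ of the corresponding wall moves write a letter. Between them no pair of wall positions repeats, since the moves between two repetitions could be deleted without changing either type.

Assemble the runs as in Lemmas 6 and 7. Every run built in this way has $O(nW^3)$ moves, so assembly takes time $O(n^2W^3)$. Lemma 4 converts the resulting schedule into a drawing whose coordinates have $O(n\log(W+1))$ bits. Since $W=O(\log n)$, the total time is $O(n^{3.38})$. ∎

Coordinates with $\Omega(n)$ bits cannot be avoided, because optimum-width ideal drawings sometimes need height $2^{\Omega(n)}$ [2].

**Corollary 8.** Suppose each edge $e$ may have at most $b_e$ bends, located at grid points. The minimum width of a planar, strictly upward, order-preserving drawing can be computed in time $O\big((n+\sum_e b_e)\,\ell^{2.38}\big)$.

*Proof.* Subdivide each edge $e$ exactly $b_e$ times and apply Theorem 1. By Lemma 5, using fewer bends cannot give a smaller width. ∎

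One bend per edge suffices for the optimum in [1], so the case $b_e\equiv1$ recovers the width computed there.

## 5. Proof of Theorem 3

The matrices of a node depend only on its subtree. The algorithm therefore runs on a compressed tree in time $O(2^{2.38W}m)$. We prove the lower bounds through an intermediate problem.

### 5.1 A removal problem

Items $1,\dots,k$ lie on a line in this order. Item $i$ has a *release time* $r_i$ and a *budget* $b_i$, both in $\{1,\dots,k\}$.

Given an order of removing the items, the *record* of $j$ lists, for each item removed before $j$ in turn, whether it lies left or right of $j$. The order is *feasible* if, for every $j$:

- **(a)** item $j$ is removed in position at least $r_j$;
- **(b)** the record of $j$ has at most $b_j$ maximal constant blocks.

**Lemma 9.** There is a polynomial reduction from 3-SAT to the existence of a feasible order, in which $k$ is linear in the number of variables and clauses.

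*Proof.* Put *guards* on a line. There is one of capacity 1 for each occurrence of a literal, and one for each clause, whose capacity is the size of the clause minus 1. Guards for occurrences of the same literal are consecutive.

Create the following *jobs*, each consisting of two disjoint intervals.

- For each variable, one interval contains exactly the guards of its positive occurrences. The other contains exactly those of its negative occurrences.
- For each occurrence, one interval contains only its own guard. The other contains only the guard of its clause.

All endpoints and guards are distinct points. The formula is satisfiable if and only if we can choose one interval per job so that no guard is covered more often than its capacity. To see this, interpret each variable job as choosing the false literal. Every false occurrence must then use its clause guard, while every true occurrence can use its own guard.

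For each job, with intervals $[p_2,p_3]$ and $[p_4,p_5]$, create six items $p_1<\dots<p_6$. Here $p_1$ and $p_6$ are new points that enclose all guards. Form the sequence of groups

$$\{p_3\},\quad\{p_2,p_5\},\quad\{p_1,p_6\},\quad\{p_4\}.$$

Concatenate these sequences over all jobs, and then append the guards as singleton groups. The release time of an item is one more than the number of items in earlier groups. Thus (a) says exactly that the groups are removed in sequence. Give every non-guard budget $k$, which imposes no restriction.

The number of blocks in a guard's record is one plus the number of times the removal sequence jumps over the guard before removing it. Within one job there are four possible orders. They jump over the five intervals as follows.

| Order of indices | $(p_1,p_2)$ | $(p_2,p_3)$ | $(p_3,p_4)$ | $(p_4,p_5)$ | $(p_5,p_6)$ |
|---|---|---|---|---|---|
| 3 2 5 6 1 4 | 2 | 4 | 3 | 2 | 2 |
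| 3 5 2 1 6 4 | 2 | 2 | 3 | 4 | 2 |
| 3 2 5 1 6 4 | 2 | 4 | 3 | 4 | 2 |
| 3 5 2 6 1 4 | 2 | 4 | 5 | 4 | 2 |

The last two orders are never better than the first. The first two add, to the baseline $(2,2,3,2,2)$, two jumps over one chosen interval of the job. All other jumps are fixed.

Hence the record of a guard $\gamma$ has $f_\gamma+2h_\gamma$ blocks, where $f_\gamma$ is easily computed and $h_\gamma$ is the number of chosen intervals that contain $\gamma$. Setting $b_\gamma=\min\{k,\ f_\gamma+2\,\mathrm{capacity}(\gamma)\}$ completes the reduction. ∎

### 5.2 The tree

Given an instance of the removal problem, put

$$X=k+1,\qquad K=2k+1,\qquad W=K+2,\qquad D=(k+1)W,\qquad w_i=k+1+r_i.$$

Define the following trees.

- $B_1$ is a single node. For $h\ge2$, the root of $B_h$ has $D$ copies of $B_{h-1}$ as its subtrees.
- For $h\ge2$, the root of $H_h$ has $D$ copies of $B_{h-1}$, followed by one $B_h$. Its mirror image is $H'_h$.
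- $A_i$ consists of a path of $b_i$ nodes, called its *stalk*, whose last node $z_i$ is the root of a copy of $B_{w_i}$.

The root of $T$ has the subtrees

$$B_X,\ H'_{W-1},\ A_1,\dots,A_k,\ H_W,\ B_X$$

in this order. The tree $T$ has a compressed representation of size $O(k^3)$.

We show that $w(T)\le W$ if and only if a feasible order exists. This proves Theorem 3, because $W=O(k)$, and under ETH 3-SAT has no algorithm subexponential in the number of variables plus clauses [7]. From now on the columns are numbered $0,\dots,K+1$.

### 5.3 From a feasible order to a schedule

The tree $B_h$ has a schedule in $h$ columns with its root in either extreme column: schedule its subtrees one after another in the other $h-1$ columns. Similarly, $H_h$ has a schedule in $h$ columns with its root in the rightmost one: schedule its subtrees from left to right.

Begin the schedule of $T$ as follows.

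1. Place the root in column $X$.
2. Schedule the right copy of $B_X$ in columns $X+1,\dots,K+1$. Then place the root of $H_W$ in column $K+1$.
3. Schedule the left copy of $B_X$ in columns $0,\dots,X-1$. Then place the root of $H'_{W-1}$ in column 0.

We will schedule all the $A_i$ in columns $1,\dots,K$. After that we can finish $H'_{W-1}$ in columns $0,\dots,K$, and finally finish $H_W$.

There is one stage for each removal. In stage $t$, let $j_1<\dots<j_q$ be the remaining items, where $q=k-t+1$, and let $j_h$ be the item to be removed. Item $j_g$ has a *left slot*, column $g<X$, and a *right slot*, column $K-q+g>X$. Assign $j_g$ to its left slot if $g<h$, and to its right slot if $g>h$. Item $j_h$ keeps its previous side, or takes the left side if $t=1$.

Removing $j_h$ changes neither the left slots of items to its left nor the right slots of items to its right. So an item changes column only when it changes side. By (b), item $j$ therefore takes at most $b_j$ successive columns. By Lemma 5, we may assume that its stalk has exactly one node for each of them.

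In each stage, place the next stalk nodes of the items newly assigned to the left, from left to right. Then do the same for the items newly assigned to the right, from right to left.

These placements satisfy (S). The items on the left side always form a prefix. So when $j_g$ moves to column $g$, the items to its left are in smaller columns, and those to its right are still at the root or in right slots. Moves to the right are symmetric.

Now $z_{j_h}$ has been placed at one end of the columns $h,\dots,K-q+h$, and the anchors of all pending nodes outside its subtree lie outside this range. The range has $k+1+t$ columns, which is at least $w_{j_h}$ by (a). Finish $A_{j_h}$ there.

### 5.4 From a drawing to a feasible order

Fix an ideal drawing of $T$ in columns $0,\dots,K+1$. An *excursion* of a downward path from a column is a part of the path that starts and ends on that column and avoids it in between. Its farthest abscissa is attained at a node, so it is an integer.

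**Fact 1.** Consider downward paths that leave a node $z$ through distinct children. Let $t>d(z)$, and suppose each path meets a column $Y$ at some depth at most $t$ and at some depth at least $t$. Then the excursions from $Y$ in progress at depth $t$ have distinct farthest columns. In particular, there are at most $W$ paths.

*Proof.* Let $P$ be left of $P'$, with both right of $Y$ at depth $t$. By (O), $P'$ cannot meet $Y$ in the interior of the depth range of $P$'s excursion. Thus the excursion of $P'$ covers that range and reaches strictly farther right. The left side is symmetric, and at most one path is on $Y$ at depth $t$. ∎

**Fact 2.** Each copy of $B_h$ spans at least $h$ columns. If $h\ge2$ and $z$ is the root of a copy of $B_h$, $H_h$ or $H'_h$, then at least $D-W$ of its subtrees $B_{h-1}$ contain a node at horizontal distance at least $h-1$ from $z$.

*Proof.* Apply Fact 1 with $Y=x(z)$ and $t$ slightly larger than $d(z)$. It shows that at most $W$ of the subtrees meet column $x(z)$. Each of the others lies on one side of this column and, by induction, spans at least $h-1$ columns. ∎

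**Fact 3.** Let $u$ precede its sibling $u'$, and suppose their parent and both subtrees lie in columns $a,\dots,b$. Then $T_u$ avoids column $b$, or $T_{u'}$ avoids column $a$.

*Proof.* Otherwise, the paths from the parent to two such points violate (O) at the smaller of the two depths. ∎

**The root is in column $X$.** Suppose $H_h$ is drawn in exactly $h$ columns. By Fact 2, its root is in an extreme column. If this were the leftmost column, some subtree $B_{h-1}$ would meet the rightmost column, while the last subtree $B_h$ meets the leftmost one. This contradicts Fact 3. So the root of $H_h$ is in the rightmost column. The mirror statement holds for $H'_h$.

Thus $H_W$ spans all columns and has its root in column $K+1$. By Fact 3, the earlier subtrees of the root of $T$ avoid column $K+1$. Hence $H'_{W-1}$ spans columns $0,\dots,K$ and has its root in column 0.

By (O), the left copy of $B_X$ cannot reach the depth of the root of $H'_{W-1}$. It therefore lies strictly left of the edge into that node, and so strictly left of the root of $T$. Likewise, the right copy lies strictly right of the root of $T$. Since $W=2X+1$, the root is in column $X$.

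Applying Fact 3 to $H'_{W-1}$ and $A_i$ in columns $0,\dots,K$ now shows that every $A_i$ lies in columns $1,\dots,K$.

**Defining the order.** By Fact 2, there are $D-W=kW$ paths that leave $z_i$ through distinct children and end at horizontal distance at least $w_i-1\ge k+1$ from $z_i$. The two ends of each path lie strictly on opposite sides of column $X$.

Associate with each path the closed interval of depths from its first to its last visit to column $X$. By Fact 1, no depth lies in more than $W$ of the intervals of item $i$. They can therefore be partitioned into $W$ families of pairwise disjoint intervals, and one family has at least $k$ members. Keep such a family for each item.

Select one interval per item greedily. Take the interval that ends first, then discard the other intervals of its item and all intervals that it meets. Every other item loses at most one interval, so the process selects $k$ pairwise disjoint intervals $[s_i,t_i]$.

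Let $Q_i$ be the path from the root of $T$ through $z_i$ along the selected path. Remove the items in the order of their selected intervals, from top to bottom.

**Condition (a).** Let $c'<X<c$ be the extreme columns of $Q_i$. Then $c-c'+1\ge w_i$. Let $Q_i$ attain column $c$ at depth $\tau$, and consider an item $j>i$ that is removed after $i$.

We claim that $t_j\ge\tau$. Otherwise $t_i<t_j<\tau$. Since $Q_i$ avoids column $X$ after depth $t_i$, it is then right of $X$ at depth $t_j$. But $Q_j$ is on column $X$ at that depth, which contradicts (O).

So Fact 1 applies at depth $\tau$ to all these paths $Q_j$, which start at the root in column $X$. By (O) they are right of column $c$ at that depth. They therefore reach distinct farthest columns in $c+1,\dots,K$, and there are at most $K-c$ of them.

Symmetrically, at most $c'-1$ items $j<i$ are removed after $i$. In total, at most $K-w_i=k-r_i$ items follow $i$. This is (a).

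**Condition (b).** If $i$ is removed before $j$, then $t_i<s_j$. At depth $t_i$, the path $Q_i$ is on column $X$. By (O), $Q_j$ is then right of $X$ if $i<j$, and left of $X$ if $i>j$.

Different blocks of the record of $j$ therefore give different excursions of $Q_j$ from column $X$ above depth $s_j$. Every excursion contains a node in its interior, and $Q_j$ avoids column $X$ between $z_j$ and depth $s_j$. Hence each of these excursions contains its own stalk node. There are $b_j$ stalk nodes, which proves (b) and completes the proof of Theorem 3. ∎

## 6. An open question

Theorem 3 concerns compressed input. It does not exclude a near-linear algorithm for explicitly given trees, and whether one exists remains open.

## References

1. T. Biedl. Optimum-width upward drawings of trees. arXiv:1506.02096, 2015.
2. T. Biedl. Ideal drawings of rooted trees with approximately optimal width. *J. Graph Algorithms Appl.* 21(4):631–648, 2017. Preprint: arXiv:1502.02753.
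3. H. L. Bodlaender and T. Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. *J. Algorithms* 21:358–402, 1996.
4. T. M. Chan. A near-linear area bound for drawing binary trees. *Algorithmica* 34:1–13, 2002.
5. D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.* 9:251–280, 1990.
6. L. J. Guibas and F. F. Yao. On translating a set of rectangles. *Proc. 12th STOC*, 154–160, 1980.
7. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63:512–530, 2001.
8. T. Ophelders and S. Parsa. Minimum height drawings of ordered trees in polynomial time: homotopy height of tree duals. *Proc. SoCG*, 2022. arXiv:2203.08364.
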